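\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\MA}{MA_{\omega}}
\newcommand{\Po}{P_{\omega}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Mp}{\mathcal{M}^{+}}
\newcommand{\one}{\mathbf{1}}

\title{An envelope approach to the continuity method with movable singularities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Trusiani's closedness and openness theorems for the equations $(\omega+dd^{c}u)^{n}=e^{-\lambda u}f\omega^{n}$ with movable singularities on a compact Kähler manifold. An explicit bound for the change of the energy under projection to a more singular type settles closedness for $\lambda=0$. Closedness for $\lambda\neq0$ is reduced to this case by Vitali's theorem. For equations of Fano type, a single envelope turns coercivity into a Moser-Trudinger inequality, which gives openness.
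\end{abstract}
{\small \textbf{Keywords:} Complex Monge-Ampère equations, prescribed singularities, plurisubharmonic envelopes.}

\section{Introduction.}
Fix a compact Kähler manifold $(X,\omega)$ of dimension $n$, and write $\MA(u)$ for the non-pluripolar Monge-Ampère measure of $u\in PSH(X,\omega)$ and $V_{u}$ for its mass. Given $\lambda\in\mathbb{R}$ and a density $f\geq0$, we consider
\begin{equation}
\label{eqn:MA}
\begin{cases}
\MA(u)=e^{-\lambda u}f\omega^{n}\\
u\in\cE^{1}(X,\omega,\psi).
\end{cases}
\end{equation}
The singularities are prescribed by $\psi\in\Mp$, a model type envelope of positive mass. The classes $\cE(X,\omega,\psi)\supset\cE^{1}(X,\omega,\psi)$ consist of the potentials of $\psi$-relative full mass and of finite $\psi$-relative energy $E_{\psi}$ respectively (see \S\ref{sec:Pre}). A subscript $norm$ means $\sup_{X}u=0$.

In \cite{Tru20} Trusiani set up a continuity method for (\ref{eqn:MA}) in which $f$ and $\psi$ move together. Its data are as follows, where weak convergence of potentials means convergence in $L^{1}$.
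\begin{itemize}
\item[(H1)] $\{\psi_{k}\}_{k\in\mathbb{N}}\subset\Mp$ is totally ordered and converges weakly to $\psi\in\Mp$.
\item[(H2)] $f_{k},f\in L^{1}\setminus\{0\}$ are non-negative and $f_{k}\to f$ in $L^{1}$.
\end{itemize}
A sequence $u_{k}\in\cE^{1}(X,\omega,\psi_{k})$ converges \emph{strongly} to $u\in\cE^{1}(X,\omega,\psi)$ if it converges weakly and $E_{\psi_{k}}(u_{k})\to E_{\psi}(u)$. We reprove the four main theorems of \cite{Tru20}, which are organized by the sign of $\lambda$.

\begin{theorem}
\label{thmA}
Assume (H1), (H2), and let $u_{k}\in\cE^{1}_{norm}(X,\omega,\psi_{k})$ solve $\MA(u_{k})=f_{k}\omega^{n}$. Then $u_{k}$ converges weakly to the solution $u\in\cE_{norm}(X,\omega,\psi)$ of $\MA(u)=f\omega^{n}$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $u\in\cE^{1}(X,\omega,\psi)$ and $u_{k}\to u$ strongly;
\item[(ii)] $\inf_{k}E_{\psi_{k}}(u_{k})>-\infty$ and
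\begin{equation}
\label{eqn:Cond}
\limsup_{k\to\infty}\int_{X}(\psi_{k}-u_{k})f_{k}\omega^{n}\leq\int_{X}(\psi-u)f\omega^{n}.
\end{equation}
\end{itemize}
\end{theorem}

For $\lambda<0$ no further condition is needed.

\begin{theorem}
\label{thmB}
Assume (H1), (H2) and $\lambda<0$. Then the solutions $u_{k}$ of (\ref{eqn:MA}) for $(f_{k},\psi_{k})$ converge strongly to the solution $u$ for $(f,\psi)$.
\end{theorem}

For $\lambda>0$ the statements involve the complex singularity exponent $c(\psi):=\sup\{c\geq0:e^{-c\psi}\in L^{1}\}$ and the translation invariant functional
$$
F_{f,\psi,\lambda}(u):=E_{\psi}(u)+\frac{V_{\psi}}{\lambda}\log\int_{X}e^{-\lambda u}f\omega^{n},\qquad u\in\cE^{1}(X,\omega,\psi).
$$
This functional is \emph{coercive} if there are $\delta>0$ and $B\in\mathbb{R}$ such that
\begin{equation}
\label{eqn:Coer}
F_{f,\psi,\lambda}\leq\delta E_{\psi}+B\quad\text{on }\cE^{1}_{norm}(X,\omega,\psi).
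\end{equation}
This is the $d$-coercivity of \cite{Tru20}, since $d(u,\psi)=-E_{\psi}(u)$ for normalized $u$. We read $\frac{p}{p-1}$ as $1$ when $p=\infty$.

\begin{theorem}
\label{thmC}
Let $\lambda>0$, $p\in(1,\infty]$, $0\leq f\in L^{p}\setminus\{0\}$, and let $\psi\in\Mp$ satisfy $c(\psi)>\frac{\lambda p}{p-1}$. If $F_{f,\psi,\lambda}$ is coercive, there is $A>1$ with the following property. For every $\psi'\in\Mp$ less singular than $\psi$ with $V_{\psi'}<AV_{\psi}$, the functional $F_{f,\psi',\lambda}$ is coercive and (\ref{eqn:MA}) has a solution for $(f,\psi')$.
\end{theorem}

\begin{theorem}
\label{thmD}
Let $\lambda>0$, $p\in(1,\infty]$, and assume (H1), (H2) with $f_{k}\to f$ in $L^{p}$. Suppose that
\begin{itemize}
\item[(i)] $c(\psi)>\frac{\lambda p}{p-1}$;
\item[(ii)] $u_{k}$ solves (\ref{eqn:MA}) for $(f_{k},\psi_{k})$ and maximizes $F_{f_{k},\psi_{k},\lambda}$;
\item[(iii)] $\sup_{X}u_{k}$ is bounded above uniformly in $k$.
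\end{itemize}
Then a subsequence of $u_{k}$ converges strongly to a solution of (\ref{eqn:MA}) for $(f,\psi)$.
\end{theorem}

In \cite{Tru20} each closedness theorem has its own variational proof. These proofs rest on the theory of varying singularities built in \cite{Tru22,Tru23}: a metric on the union of the spaces $\cE^{1}(X,\omega,\psi_{k})$, compactness and semicontinuity on that union, and the fact that $\MA$ is a homeomorphism for the strong topologies. Openness is obtained through entropy, Legendre duality and a Mabuchi functional. The case $\lambda>0$ also uses the Demailly-Kollár theorem and the strong openness theorem.

Our proofs of Theorems \ref{thmA}--\ref{thmD} use none of these tools. They start from the basic facts listed in \S\ref{ssec:Facts} and rest on three observations.
\begin{itemize}
\item Projecting from $\psi'$ to $\psi\leq\psi'$ changes the energy by at most a constant times $V_{\psi'}-V_{\psi}$ (Lemma \ref{lem:Proj}). This produces barriers $w_{k}\geq u_{k}$ with the expected limiting energy, and one inequality between $u_{k}$ and $w_{k}$ gives both directions of Theorem \ref{thmA}.
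\item Theorems \ref{thmB} and \ref{thmD} are special cases of Theorem \ref{thmA}, applied to the densities $e^{-\lambda u_{k}}f_{k}$.
\item The envelope of $\psi+q(u-\psi)$, $q>1$, gives both the integrability needed for $\lambda>0$ (Lemma \ref{lem:Exp}) and the Moser-Trudinger inequality (Proposition \ref{prop:MT}).
\end{itemize}

Several techniques are borrowed. Differentiating the energy of an envelope goes back to Berman and Boucksom \cite{BB10}. We use the concavity argument of Lu and Nguyen \cite{LN15}; relative versions appear in \cite{DDL18,DX24}. The envelope of $\psi+q(u-\psi)$ comes from Darvas, Di Nezza and Lu \cite{DDL21b}, and Lemma \ref{lem:Exp} is a variant of their argument and of the envelope proofs of Moser-Trudinger inequalities in \cite{DGL21,DTT24}. The interpolation step in Theorem \ref{thmC} is the one in \cite{Tru20}. For stability in capacity, rather than in energy, under weaker hypotheses on $\psi_{k}$, see \cite{DDL21b,DV22} and the recent work of Pang, Sun, Wang and Zhou \cite{PSWZ26}.

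\subsection{Structure of the paper.}
Section \ref{sec:Pre} lists the quoted facts and proves two lemmas on envelopes. Section \ref{sec:Main} proves Theorems \ref{thmA}--\ref{thmD}. Section \ref{sec:KE}, which is not needed for them, indicates the consequences for log Kähler-Einstein metrics.

\section{Preliminaries.}
\label{sec:Pre}
We write $u\preccurlyeq v$ if $u\leq v+C$ for some constant $C$. For a function $h$ put
$$
\Po(h):=\big(\sup\{v\in PSH(X,\omega):v\leq h\}\big)^{*},\qquad \Po(h_{1},h_{2}):=\Po\big(\min(h_{1},h_{2})\big).
$$
The set $\Mp$ consists of the $\psi\in PSH(X,\omega)$ with $V_{\psi}>0$ and $\psi=\big(\sup\{v\in PSH(X,\omega):v\preccurlyeq\psi,\ v\leq0\}\big)^{*}$. For such $\psi$ we have $\sup_{X}\psi=0$ and
\begin{equation}
\label{eqn:Model}
v\preccurlyeq\psi\ \Longrightarrow\ v\leq\psi+\sup_{X}v.
\end{equation}
In particular $\preccurlyeq$ and $\leq$ agree on $\Mp$. We set $\cE(X,\omega,\psi):=\{u\preccurlyeq\psi:V_{u}=V_{\psi}\}$. If $u-\psi$ is bounded,
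$$
E_{\psi}(u):=\frac{1}{n+1}\sum_{j=0}^{n}\int_{X}(u-\psi)(\omega+dd^{c}u)^{j}\wedge(\omega+dd^{c}\psi)^{n-j}.
$$
For general $u\preccurlyeq\psi$, $E_{\psi}(u):=\lim_{j}E_{\psi}(\max(u,\psi-j))$, and $\cE^{1}(X,\omega,\psi):=\{u\preccurlyeq\psi:E_{\psi}(u)>-\infty\}$. Differences of potentials are taken outside pluripolar sets, which none of our measures charges.

\subsection{Basic facts.}
\label{ssec:Facts}
\begin{itemize}
\item[(P1)] (\cite{GZ17,Zer01}) The set $\{u\in PSH(X,\omega):\sup_{X}u=0\}$ is weakly compact, and there are $\alpha,C_{0}>0$ such that $\int_{X}e^{-\alpha u}\omega^{n}\leq C_{0}$ on it. If $u_{k}\to u$ weakly, then $(\sup_{k\geq j}u_{k})^{*}\searrow u$ and $\sup_{X}(u_{k}-g)\to\sup_{X}(u-g)$ for every continuous $g$ (Hartogs' lemma).

\item[(P2)] (\cite{BEGZ10}, \cite[Lemma 4.5]{DDL21b}) The non-pluripolar product is multilinear and local in the plurifine topology, and
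$$
\MA(\max(v,u))\geq\one_{\{v\geq u\}}\MA(v)+\one_{\{v<u\}}\MA(u).
$$
In particular, $v\leq u$ implies $\one_{\{v=u\}}\MA(v)\leq\MA(u)$.

\item[(P3)] (\cite{WN19}, \cite{BT82}, \cite[Theorem 2.3, Remark 2.5]{DDL18}) If $u\preccurlyeq v$ then $V_{u}\leq V_{v}$. The operator $\MA$ is weakly continuous along sequences that increase almost everywhere, and along uniformly bounded decreasing sequences.

\item[(P4)] (\cite[Theorem 2.7]{DDL25}) If $h$ is quasi-continuous and $\Po(h)\in PSH(X,\omega)$, then $\Po(h)\leq h$ outside a pluripolar set and $\MA(\Po(h))$ is carried by $\{\Po(h)=h\}$.

\item[(P5)] (\cite[\S4.2]{DDL18}, \cite[\S2.2]{Tru22}, \cite[Chapter 5]{DDL25}) For fixed $\psi\in\Mp$, the energy $E_{\psi}$ is non-decreasing, continuous along decreasing sequences, and satisfies $E_{\psi}(u+c)=E_{\psi}(u)+cV_{\psi}$. One has $u\in\cE^{1}(X,\omega,\psi)$ if and only if $u\in\cE(X,\omega,\psi)$ and $\int_{X}(\psi-u)\MA(u)<\infty$. For $u,v\in\cE^{1}(X,\omega,\psi)$,
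\begin{align}
E_{\psi}(u)-E_{\psi}(v)&\leq\int_{X}(u-v)\MA(v),\label{eqn:E1}\\
\int_{X}(u-v)\MA(v)&\leq(n+1)\big(E_{\psi}(u)-E_{\psi}(v)\big)\quad\text{if }v\leq u.\label{eqn:E2}
\end{align}

\item[(P6)] (\cite[Theorem 4.7]{DDL21a}, \cite[\S5.2]{DDL25}) Two elements of $\cE(X,\omega,\psi)$ with the same Monge-Ampère measure differ by a constant. For $\lambda<0$ and $0\leq f\in L^{1}\setminus\{0\}$, equation (\ref{eqn:MA}) has exactly one solution.
\end{itemize}
Under (H1), each $\psi_{k}$ is comparable with $\psi$, and every subsequence of $\psi_{k}$ has a monotone subsequence. Hence (P3) gives
\begin{equation}
\label{eqn:Mass}
0<V_{\psi}\leq\liminf_{k\to\infty}V_{\psi_{k}},\qquad V_{\psi_{k}}\leq\int_{X}\omega^{n}.
\end{equation}

\subsection{The energy of a projection.}
The lower bound in the next lemma is a special case of the contraction property \cite[Proposition 4.3]{Tru22}. We obtain both bounds from one formula.

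\begin{lem}
\label{lem:Proj}
Let $\psi\leq\psi'$ belong to $\Mp$, let $u'\in PSH(X,\omega)$ satisfy $\psi'-C\leq u'\leq\psi'$, and put $u:=\Po(\psi,u')$. Then $\psi-C\leq u\leq\psi$ and
$$
0\leq E_{\psi}(u)-E_{\psi'}(u')\leq C\,(V_{\psi'}-V_{\psi}).
$$
\end{lem}
\begin{proof}
Put $h:=\psi'-u'$, so that $0\leq h\leq C$. For $t\in[0,1]$ let
$$
u'_{t}:=(1-t)\psi'+tu'=\psi'-th,\qquad u_{t}:=\Po(\psi+1,u'_{t}).
$$
Since $u_{t}\leq0$, (\ref{eqn:Model}) gives $u_{t}\leq\psi$. Thus $\psi-C\leq u_{t}=\Po(\psi,u'_{t})$, and $u_{0}=\psi$, $u_{1}=u$. The obstacle $\psi+1$ is not touched, so by (P4) the measure $\MA(u_{t})$ is carried by $\{u_{t}=u'_{t}\}$. By (P2), $\MA(u_{t})\leq\MA(u'_{t})$ (this is \cite[Theorem 3.8]{DDL18}).

For $s,t\in[0,1]$, (\ref{eqn:E1}) and $u_{s}\leq u'_{s}$ give
$$
E_{\psi}(u_{s})-E_{\psi}(u_{t})\leq\int_{X}(u'_{s}-u'_{t})\MA(u_{t})=-(s-t)\int_{X}h\,\MA(u_{t}).
$$
So $t\mapsto E_{\psi}(u_{t})$ is concave, with bounded supergradient $-\int_{X}h\,\MA(u_{t})$, and therefore
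$$
E_{\psi}(u)=-\int_{0}^{1}\!\int_{X}h\,\MA(u_{t})\,dt.
$$
The case $\psi=\psi'$ gives the same formula for $E_{\psi'}(u')$, with $u'_{t}$ in place of $u_{t}$. Subtracting,
$$
E_{\psi}(u)-E_{\psi'}(u')=\int_{0}^{1}\!\int_{X}h\,\big(\MA(u'_{t})-\MA(u_{t})\big)\,dt.
$$
The measure in parentheses is positive and has mass $V_{\psi'}-V_{\psi}$.
\end{proof}

\subsection{Exponential integrability.}
This subsection is needed only for $\lambda>0$.

\begin{lem}
\label{lem:Exp}
Let $\psi\in\Mp$, $q>1$, $t>0$, and let $u\in PSH(X,\omega)$ satisfy $u\leq\psi$. Then
$$
\int_{\{u>\psi-t\}}\MA(u)>(1-q^{-n})V_{\psi}\quad\Longrightarrow\quad\int_{X}e^{\alpha q(\psi-u)}\omega^{n}\leq C_{0}e^{\alpha qt}.
$$
\end{lem}
\begin{proof}
By locality, the hypothesis is unchanged if $u$ is replaced by $\max(u,\psi-j)$ with $j>t$. By monotone convergence we may therefore assume that $u-\psi$ is bounded.

Let $v:=\Po(\psi+q(u-\psi))$ and let $D$ be its contact set. Then $v-\psi$ is bounded, so $V_{v}=V_{u}=V_{\psi}$. The $\omega$-psh function $q^{-1}v+(1-q^{-1})\psi$ lies below $u$ and equals $u$ on $D$. By (P2) and (P4),
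$$
\int_{D}\MA(u)\geq q^{-n}\int_{D}\MA(v)=q^{-n}V_{\psi}.
$$
Hence $D$ meets $\{u>\psi-t\}$. At a common point $v-\psi>-qt$, so $\sup_{X}v\geq-qt$ by (\ref{eqn:Model}). Since $q(\psi-u)\leq\psi-v\leq-v$ almost everywhere, (P1) concludes the proof.
\end{proof}

\begin{cor}
\label{cor:Exp}
Let $1\leq b<\infty$ and $M>0$.
\begin{itemize}
\item[(a)] If $\psi\in\Mp$, $u\in\cE^{1}_{norm}(X,\omega,\psi)$ and $E_{\psi}(u)\geq-MV_{\psi}$, then $\|e^{\psi-u}\|_{L^{b}}\leq C(X,\omega,b,M)$.
\item[(b)] If $\psi_{k}\nearrow\psi$ almost everywhere in $\Mp$, then $e^{\psi-\psi_{k}}$ is bounded in $L^{b}$ for $k$ large.
\end{itemize}
\end{cor}
\begin{proof}
Fix $q>1$ with $\alpha q\geq b$. In (a), (\ref{eqn:E2}) gives $\int_{\{u\leq\psi-t\}}\MA(u)\leq(n+1)MV_{\psi}/t$, so the lemma applies with $t=(n+2)Mq^{n}$. In (b), choose $k_{0}$ with $V_{\psi_{k_{0}}}>(1-q^{-n})V_{\psi}$. The lemma applies to $\psi_{k_{0}}$ for $t$ large, and $\psi-\psi_{k}\leq\psi-\psi_{k_{0}}$ for $k\geq k_{0}$.
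\end{proof}

\section{Strong continuity of solutions.}
\label{sec:Main}

\subsection{Case $\lambda=0$.}
\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Step 1: the weak limit.} Let $u$ be a weak accumulation point of $u_{k}$. Then $\sup_{X}u=0$, and $u\leq\psi$ because $u_{k}\leq\psi_{k}$. We first show that $\MA(u)\geq f\omega^{n}$, by the standard argument (compare \cite[Lemma 2.8]{DDL21a}).

Pass to a subsequence along which $u_{k}\to u$ weakly and almost everywhere, and $f_{k}\to f$ almost everywhere. Fix $t>0$ and put $h_{j}:=\inf_{k\geq j}\one_{\{u_{k}>-t\}}f_{k}$. For $k\geq j$, the Monge-Ampère measure of $\max(u_{k},-t)$ dominates $h_{j}\omega^{n}$. By (P2) and (P3), so does that of $\big(\sup_{k\geq j}\max(u_{k},-t)\big)^{*}$. As $j\to\infty$ these functions decrease to $\max(u,-t)$, while $h_{j}$ increases to a limit which is at least $\one_{\{u>-t\}}f$. Therefore
$$
\MA(\max(u,-t))\geq\one_{\{u>-t\}}f\omega^{n}.
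$$
Restricting to $\{u>-t\}$ and letting $t\to\infty$ gives $\MA(u)\geq f\omega^{n}$.

Now $V_{\psi_{k}}=\int_{X}f_{k}\omega^{n}$, so by (P3) and (\ref{eqn:Mass})
$$
\lim_{k}V_{\psi_{k}}=\int_{X}f\omega^{n}\leq V_{u}\leq V_{\psi}\leq\lim_{k}V_{\psi_{k}}.
$$
Equality holds throughout. Hence $\MA(u)=f\omega^{n}$, $u\in\cE_{norm}(X,\omega,\psi)$ and $V_{\psi_{k}}\to V_{\psi}$. By (P6), the whole sequence $u_{k}$ converges weakly to $u$.

\emph{Step 2: finite energy.} Put
$$
I_{k}(v):=\int_{X}(\psi_{k}-v)f_{k}\omega^{n},\qquad I:=\int_{X}(\psi-u)f\omega^{n}.
$$
Fatou's lemma and (\ref{eqn:E2}) give
$$
I\leq\liminf_{k}I_{k}(u_{k}),\qquad I_{k}(u_{k})\leq-(n+1)E_{\psi_{k}}(u_{k}).
$$
So a uniform lower bound on the energies implies $I<\infty$, that is, $u\in\cE^{1}(X,\omega,\psi)$. Thus both (i) and (ii) imply $u\in\cE^{1}(X,\omega,\psi)$, which we now assume. Condition (\ref{eqn:Cond}) then says that $I_{k}(u_{k})\to I$. Since a convergent sequence of energies is bounded, it remains to prove that
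\begin{equation}
\label{eqn:Goal}
E_{\psi_{k}}(u_{k})\to E_{\psi}(u)\quad\Longleftrightarrow\quad I_{k}(u_{k})\to I.
\end{equation}

\emph{Step 3: barriers.} We construct, for $k$ large, $w_{k}\in\cE^{1}(X,\omega,\psi_{k})$ such that
\begin{equation}
\label{eqn:Barrier}
u_{k}\leq w_{k},\qquad E_{\psi_{k}}(w_{k})\to E_{\psi}(u),\qquad I_{k}(w_{k})\to I.
\end{equation}
Choose continuous functions $g_{j}>u$ decreasing pointwise to $u$. Put $C_{j}:=\sup_{X}|g_{j}|$ and
$$
v_{j}:=\Po(\psi,g_{j}),\qquad v_{k,j}:=\Po(\psi_{k},g_{j}).
$$
Then $\psi-C_{j}\leq v_{j}\leq\psi$ and $\psi_{k}-C_{j}\leq v_{k,j}\leq\psi_{k}$. If $\psi_{k}\leq\psi$ then $v_{k,j}=\Po(\psi_{k},v_{j})$, and if $\psi\leq\psi_{k}$ then $v_{j}=\Po(\psi,v_{k,j})$. In either case Lemma \ref{lem:Proj} gives
$$
|E_{\psi_{k}}(v_{k,j})-E_{\psi}(v_{j})|\leq C_{j}|V_{\psi_{k}}-V_{\psi}|\longrightarrow0\quad\text{as }k\to\infty.
$$
Moreover $u\leq v_{j}\leq g_{j}$, so $v_{j}\searrow u$ and $E_{\psi}(v_{j})\to E_{\psi}(u)$.

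For fixed $j$ and large $k$, Hartogs' lemma gives $u_{k}\leq g_{j}$. Hence $u_{k}\leq v_{k,j}$, and
$$
\max(\psi_{k}-g_{j},0)\leq\psi_{k}-v_{k,j}\leq\min(\psi_{k}-u_{k},C_{j}).
$$
The two outer functions take values in $[0,C_{j}]$ and converge in measure as $k\to\infty$, while $f_{k}\to f$ in $L^{1}$. So all limit points of $I_{k}(v_{k,j})$ as $k\to\infty$ lie between $\int_{X}\max(\psi-g_{j},0)f\omega^{n}$ and $I$. The first of these numbers increases to $I$ as $j\to\infty$. Thus $w_{k}:=v_{k,j(k)}$ satisfies (\ref{eqn:Barrier}) if $j(k)\to\infty$ slowly enough.

\emph{Step 4: conclusion.} Since $\int_{X}(w_{k}-u_{k})\MA(u_{k})=I_{k}(u_{k})-I_{k}(w_{k})$, the inequalities (\ref{eqn:E1}) and (\ref{eqn:E2}) read
$$
0\leq E_{\psi_{k}}(w_{k})-E_{\psi_{k}}(u_{k})\leq I_{k}(u_{k})-I_{k}(w_{k})\leq(n+1)\big(E_{\psi_{k}}(w_{k})-E_{\psi_{k}}(u_{k})\big).
$$
One of the two differences tends to $0$ exactly when the other does. By (\ref{eqn:Barrier}), this is (\ref{eqn:Goal}).
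\end{proof}

We will apply Theorem \ref{thmA} in the following form.

\begin{cor}
\label{cor:Vitali}
Assume (H1), and let $u_{k}\in\cE^{1}(X,\omega,\psi_{k})$ converge weakly to $u\in PSH(X,\omega)$. Suppose that $\MA(u_{k})=h_{k}\omega^{n}$, that $h_{k}\to h$ in measure, and that the sequence $(1+|u_{k}|)h_{k}$ is uniformly integrable. Then $u\in\cE^{1}(X,\omega,\psi)$, $\MA(u)=h\omega^{n}$, and $u_{k}\to u$ strongly.
\end{cor}
\begin{proof}
We have $s_{k}:=\sup_{X}u_{k}\to s:=\sup_{X}u$ and $0\leq\psi_{k}-u_{k}+s_{k}\leq|u_{k}|+|s_{k}|$. By Vitali's theorem,
$$
h_{k}\to h\quad\text{and}\quad(\psi_{k}-u_{k}+s_{k})h_{k}\to(\psi-u+s)h\quad\text{in }L^{1},
$$
and $h\neq0$ by (\ref{eqn:Mass}). So (\ref{eqn:Cond}) holds for the potentials $u_{k}-s_{k}$ and the densities $h_{k}$, and the energies are bounded below by (\ref{eqn:E1}). Theorem \ref{thmA} gives the conclusion for $u_{k}-s_{k}$. Finally, $s_{k}V_{\psi_{k}}\to sV_{\psi}$.
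\end{proof}

\subsection{Case $\lambda<0$.}
\begin{proof}[Proof of Theorem \ref{thmB}]
It suffices to show that every subsequence has a further subsequence converging strongly to $u$. Put $s_{k}:=\sup_{X}u_{k}$ and extract so that $u_{k}-s_{k}\to v\in PSH(X,\omega)$ weakly. Integrating the equation,
$$
V_{\psi_{k}}e^{-|\lambda|s_{k}}=\int_{X}e^{|\lambda|(u_{k}-s_{k})}f_{k}\omega^{n}\longrightarrow\int_{X}e^{|\lambda|v}f\omega^{n}\in(0,\infty).
$$
By (\ref{eqn:Mass}), $s_{k}$ is bounded, so we may assume that $u_{k}\to\tilde{u}\in PSH(X,\omega)$ weakly. The function $(1+|x|)e^{|\lambda|x}$ is bounded on every half-line $x\leq C$. Hence $(1+|u_{k}|)e^{-\lambda u_{k}}f_{k}\leq C'f_{k}$ is uniformly integrable. By Corollary \ref{cor:Vitali}, $\tilde{u}$ solves (\ref{eqn:MA}) and the convergence is strong. By (P6), $\tilde{u}=u$.
\end{proof}

\subsection{Case $\lambda>0$.}
The assumptions on $p$ and $c(\psi)$ are used only through a consequence of Hölder's inequality: there is $r\in(1,\infty)$ such that
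\begin{equation}
\label{eqn:Lr}
e^{-\lambda\psi}f\in L^{r}\ \text{ in Theorem \ref{thmC}},\qquad\sup_{k}\|e^{-\lambda\psi}f_{k}\|_{L^{r}}<\infty\ \text{ in Theorem \ref{thmD}}.
\end{equation}
We prove both theorems under this weaker hypothesis.

\subsubsection{Proof of Theorem \ref{thmC}}
Write $\mu:=f\omega^{n}$. The idea is to apply coercivity to the envelope of Lemma \ref{lem:Exp}.

\begin{prop}
\label{prop:MT}
Assume (\ref{eqn:Coer}) and put $q:=1+\delta/n$. Then for every $u\in PSH(X,\omega)$ with $u-\psi$ bounded,
$$
\frac{V_{\psi}}{\lambda}\log\int_{X}e^{\lambda q(\psi-u)}e^{-\lambda\psi}d\mu\leq B-qE_{\psi}(u).
$$
\end{prop}
\begin{proof}
Let $v:=\Po(\psi+q(u-\psi))$, $s:=\sup_{X}v$ and $v_{0}:=v-s$. On the contact set, which carries $\MA(v)$, we have $q(u-v)=(q-1)(\psi-v)$. By (\ref{eqn:E1}) and then (\ref{eqn:E2}),
\begin{align*}
qE_{\psi}(u)&\leq qE_{\psi}(v)+(q-1)\int_{X}(\psi-v)\MA(v)\\
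&=sV_{\psi}+qE_{\psi}(v_{0})+(q-1)\int_{X}(\psi-v_{0})\MA(v_{0})\\
&\leq sV_{\psi}+\big(q-(n+1)(q-1)\big)E_{\psi}(v_{0})=sV_{\psi}+(1-\delta)E_{\psi}(v_{0}).
\end{align*}
Applying (\ref{eqn:Coer}) to $v_{0}$, we obtain
$$
\frac{V_{\psi}}{\lambda}\log\int_{X}e^{-\lambda v}d\mu\leq B-(1-\delta)E_{\psi}(v_{0})-sV_{\psi}\leq B-qE_{\psi}(u).
$$
It remains to recall that $v\leq\psi+q(u-\psi)$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
\emph{Step 1: coercivity.} Keep $q=1+\delta/n$, fix $\epsilon\in(0,1)$ with $\lambda\epsilon\frac{r}{r-1}\leq\alpha$, and set
$$
A:=\frac{q-\epsilon}{q(1-\epsilon)}>1.
$$
Let $\psi'\in\Mp$ with $\psi'\geq\psi$, and let $u'\in\cE^{1}_{norm}(X,\omega,\psi')$ with $u'-\psi'$ bounded. The function
$$
\Phi(t):=\log\int_{X}e^{\lambda t(\psi-u')}e^{-\lambda\psi}d\mu
$$
is convex. Since $\psi\leq0$, Hölder's inequality, (\ref{eqn:Lr}) and (P1) give $\Phi(\epsilon)\leq C_{1}$; here and below the constants do not depend on $u'$.

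By Lemma \ref{lem:Proj}, $u:=\Po(\psi,u')\leq u'$ differs from $\psi$ by a bounded function and satisfies $E_{\psi}(u)\geq E_{\psi'}(u')$. Proposition \ref{prop:MT} therefore gives
$$
\Phi(q)\leq\frac{\lambda}{V_{\psi}}\big(B-qE_{\psi'}(u')\big).
$$
Write $1=\theta q+(1-\theta)\epsilon$, so that $\theta q=1/A$. By convexity,
$$
\log\int_{X}e^{-\lambda u'}d\mu=\Phi(1)\leq-\frac{\lambda}{AV_{\psi}}E_{\psi'}(u')+C_{2},
$$
and hence
$$
F_{f,\psi',\lambda}(u')\leq\Big(1-\frac{V_{\psi'}}{AV_{\psi}}\Big)E_{\psi'}(u')+C_{3}.
$$
This extends to every $u'\in\cE^{1}_{norm}(X,\omega,\psi')$ by applying it to $\max(u',\psi'-j)$ and letting $j\to\infty$. So $F_{f,\psi',\lambda}$ is coercive when $V_{\psi'}<AV_{\psi}$.

\emph{Step 2: a maximizer.} The rest is the usual variational argument \cite{BBGZ13}. Write $E:=E_{\psi'}$ and $V:=V_{\psi'}$. By coercivity, a normalized maximizing sequence $u_{j}$ for $F_{f,\psi',\lambda}$ has bounded energy. We may assume that it converges weakly to some $u\leq\psi'$. Since $(\sup_{l\geq j}u_{l})^{*}\searrow u$, (P5) gives $E(u)\geq\limsup_{j}E(u_{j})>-\infty$. By Corollary \ref{cor:Exp}(a) and (\ref{eqn:Lr}), the functions
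$$
e^{-\lambda u_{j}}f\leq e^{\lambda(\psi'-u_{j})}\cdot e^{-\lambda\psi}f
$$
are bounded in $L^{(1+r)/2}$, so they converge to $e^{-\lambda u}f$ in $L^{1}$. Thus $u$ is a maximizer.

\emph{Step 3: the equation.} Add a constant to $u$ so that $\nu:=e^{-\lambda u}\mu$ has mass $V$. Let $\chi\leq0$ be continuous and put $v_{t}:=\Po(u+t\chi)$ for $t>0$. Then $u+t\inf_{X}\chi\leq v_{t}\leq u+t\chi$. Using (P4) with (\ref{eqn:E1}), then the maximality of $u$, and finally Jensen's inequality, we get
$$
t\int_{X}\chi\,\MA(v_{t})\leq E(v_{t})-E(u)\leq-\frac{V}{\lambda}\log\int_{X}e^{-\lambda(v_{t}-u)}\frac{d\nu}{V}\leq t\int_{X}\chi\,d\nu.
$$
As $t\searrow0$ we have $v_{t}\nearrow u$, so (P3) yields $\int_{X}\chi\,\MA(u)\leq\int_{X}\chi\,d\nu$. Hence $\MA(u)\geq\nu$. Both measures have mass $V$, so they are equal.
\end{proof}

\subsubsection{Proof of Theorem \ref{thmD}}
\begin{proof}
Pass to a subsequence along which $\psi_{k}$ is monotone. Put $s_{k}:=\sup_{X}u_{k}$ and $m_{k}:=\int_{X}f_{k}\omega^{n}$. By (H2) and (\ref{eqn:Mass}), $\log(V_{\psi_{k}}/m_{k})$ is bounded. The equation gives $V_{\psi_{k}}\geq e^{-\lambda s_{k}}m_{k}$, so by (iii) the sequence $s_{k}$ is bounded. We may thus assume that $u_{k}\to u\in PSH(X,\omega)$ weakly.

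Comparing the maximizer $u_{k}$ with $\psi_{k}\leq0$,
$$
E_{\psi_{k}}(u_{k})+\frac{V_{\psi_{k}}}{\lambda}\log V_{\psi_{k}}=F_{f_{k},\psi_{k},\lambda}(u_{k})\geq F_{f_{k},\psi_{k},\lambda}(\psi_{k})\geq\frac{V_{\psi_{k}}}{\lambda}\log m_{k}.
$$
Hence $E_{\psi_{k}}(u_{k}-s_{k})\geq-MV_{\psi_{k}}$ with $M$ independent of $k$. Now write
$$
(1+|u_{k}|)e^{-\lambda u_{k}}f_{k}=(1+|u_{k}|)\cdot e^{\lambda(\psi_{k}-u_{k})}\cdot e^{\lambda(\psi-\psi_{k})}\cdot e^{-\lambda\psi}f_{k}.
$$
For any given $b<\infty$, the first three factors are bounded in $L^{b}$ for $k$ large. For the first this is (P1), and for the second it is Corollary \ref{cor:Exp}(a). The third is at most $1$ if $\psi_{k}$ decreases, and is covered by Corollary \ref{cor:Exp}(b) if $\psi_{k}$ increases. The last factor is bounded in $L^{r}$ by (\ref{eqn:Lr}).

So the product is bounded in $L^{(1+r)/2}$ for $k$ large, and in particular is uniformly integrable. Corollary \ref{cor:Vitali}, with $h_{k}=e^{-\lambda u_{k}}f_{k}$, concludes the proof.
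\end{proof}

\section{Log Kähler-Einstein metrics with prescribed singularities.}
\label{sec:KE}
Let $D=\sum_{j}a_{j}D_{j}$ be a klt $\mathbb{R}$-divisor with $c_{1}(X)-\{[D]\}=\lambda\{\omega\}$. The potentials of $(D,[\psi])$-log Kähler-Einstein metrics are the solutions of (\ref{eqn:MA}) for a density $f_{D}=e^{g}\prod_{j}|s_{j}|^{-2a_{j}}$, where $g$ is smooth and $s_{j}$ cuts out $D_{j}$. When $\lambda=0$, $f_{D}$ is rescaled to have mass $V_{\psi}$.

For analytic singularity types, \cite[\S4]{Tru20} also interprets these metrics on modifications of $X$ and proves their smoothness off an analytic set. Those two results do not depend on Theorems \ref{thmA}--\ref{thmD}, and we do not reprove them. We only note that, thanks to the weaker hypothesis (\ref{eqn:Lr}), the following stability statements need no separate argument on a modification.

\begin{cor}
Assume (H1), with $\psi$ of analytic singularity type, and let $f=f_{D}$.
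\begin{itemize}
\item[(i)] If $\lambda\leq0$, the log Kähler-Einstein potentials for $\psi_{k}$ (normalized if $\lambda=0$) converge strongly to the one for $\psi$.
\item[(ii)] If $\lambda>0$ and $F_{f_{D},\psi,\lambda}$ is coercive, the conclusion of Theorem \ref{thmC} holds.
\item[(iii)] If $\lambda>0$, $\psi_{k}$ is increasing, and $u_{k}$ satisfies (ii) and (iii) of Theorem \ref{thmD} with $f_{k}=f_{D}$, the conclusion of that theorem holds.
\end{itemize}
\end{cor}
\begin{proof}
On a log resolution, $e^{-\lambda\psi}f_{D}$ and the density of $\omega^{n}$ are locally comparable to monomials $\prod_{i}|z_{i}|^{2b_{i}}$ and $\prod_{i}|z_{i}|^{2c_{i}}$. The conditions $rb_{i}+c_{i}>-1$ are open in $r$. So $e^{-\lambda\psi}f_{D}\in L^{1}$ implies $e^{-\lambda\psi}f_{D}\in L^{r}$ for some $r>1$. Likewise $f_{D}\in L^{r}$ for some $r>1$, since $D$ is klt.

For $\lambda<0$, (i) is Theorem \ref{thmB}. For $\lambda=0$, the potentials exist by \cite[Theorem 1.1]{DDL25}. Apply Corollary \ref{cor:Vitali} to subsequences along which $u_{k}$ and $V_{\psi_{k}}$ converge, and conclude by (P6).

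In (ii), $F_{f_{D},\psi,\lambda}(\psi)<\infty$ gives $e^{-\lambda\psi}f_{D}\in L^{1}$. In (iii), $e^{-\lambda\psi}f_{D}\leq Ce^{-\lambda u_{1}}f_{D}\in L^{1}$. Hence (\ref{eqn:Lr}) holds in both cases.
\end{proof}

\end{document}
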